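# Beyond the Stokes eigenvalue in Neustupa's local Serrin criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neustupa proved that a suitable weak solution of the Navier–Stokes equations is regular at $(x_0,t_0)$ if it satisfies a Serrin condition, with spatial exponent $3<s\le 9$, outside the paraboloid $|x-x_0|^2=a(t_0-t)$. His theorem requires $a<4\nu\lambda_S(B_1)=80.76\ldots\nu$, where $\lambda_S$ is the first Stokes eigenvalue. We show that this spectral threshold is not sharp. The criterion holds for all $a\le132.86\,\nu$, and for all $3\le s\le\infty$. For a core of general shape, we replace $\lambda_S$ by a Poincaré constant for fields that have no angular momentum and generate no pressure multipoles.

## 1. Results

Consider the unforced system
$$\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v,\qquad \operatorname{div}v=0$$
in $Q=B_{\rho_0}(x_0)\times(t_0-\rho_0^2,t_0)\subset\mathbb R^3\times\mathbb R$. As in [CKN, N2], a *suitable weak solution* is a distributional solution with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{5/4}(Q)$ such that
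$$2\nu\iint|\nabla v|^2\phi\le\iint |v|^2(\partial_t\phi+\nu\Delta\phi)+(|v|^2+2p)\,v\cdot\nabla\phi\qquad(0\le\phi\in C_c^\infty(Q)).\tag{1.1}$$
We call $(x_0,t_0)$ *regular* if $v$ is bounded in a smaller backward cylinder with the same vertex. If the solution is suitable in a full neighbourhood of $(x_0,t_0)$, as in [N2], Theorem 1 below gives boundedness in a full neighbourhood.

For a bounded measurable set $K\subset\mathbb R^3$, put
$$\theta(t)=\sqrt{t_0-t},\qquad K_t=x_0+\theta(t)K,\qquad X_t=B_{\rho_0}(x_0)\setminus K_t .$$
We call $K_t$ the *core*. The paraboloid corresponds to $K=B_{\sqrt a}$. The exterior Serrin condition is
$$\big(t\mapsto\|v(t)\|_{L^s(X_t)}\big)\in L^r(t_0-\rho_0^2,t_0),\qquad \frac2r+\frac3s=1.\tag{1.2}$$

### Previous results

Criteria outside a narrow paraboloid go back to Nečas and Neustupa [NN] and Neustupa [N1]. To my knowledge, the best results are the following.

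* Neustupa [N2] proved that (1.2) implies regularity if $3<s\le9$ and $4\nu\lambda_S(K)>1$. Here $K$ is a Lipschitz open set containing $0$, and $\lambda_S(K)$ is its first Dirichlet–Stokes eigenvalue. For the paraboloid, the condition is $a<4\nu\lambda_S(B_1)$, where $\lambda_S(B_1)=20.19\ldots$
* Barker, Fernández-Dalgo and Prange [BFP] treated the endpoint $s=3$, at a first singular time, for $a<\frac43\nu\lambda_S(B_1)$. In the same range, they showed that an exterior $L^\infty_tL^{3,\infty}_x$ bound controls the scaled energy of the core, and that it implies regularity of axisymmetric solutions.

### New results

Let $\mathcal V(K)$ be the space of divergence-free $w\in H^1(\mathbb R^3;\mathbb R^3)$ that vanish a.e. outside $K$. Let $\mathcal A(K)$ consist of those $w\in\mathcal V(K)$ for which
$$\int y\times w\,dy=0\qquad\text{and}\qquad\int w_iw_j\,\partial_i\partial_jH\,dy=0\quad\text{for every harmonic polynomial }H.\tag{1.3}$$
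With the convention $\inf\emptyset=\infty$, define
$$\Lambda(K)=\inf\big\{\|\nabla w\|_2^2:\ w\in\mathcal A(K),\ \|w\|_2=1\big\}>0.$$
For Lipschitz open sets, $\Lambda(K)\ge\lambda_S(K)$.

**Theorem 1.** *Let $(v,p)$ be a suitable weak solution satisfying (1.2) for some $3\le s\le\infty$. Then $(x_0,t_0)$ is regular in each of the following cases:*

(a) $4\nu\Lambda(K)>1$;

(b) *$K$ is arbitrary, $s<\infty$, and* $\displaystyle\liminf_{\rho\to0}\rho^{-3}\int_{t_0-\rho^2}^{t_0}\int_{K_t}|v|^2\,dx\,dt<\infty$.

**Proposition 2.** *Let $k_*=5.7634\ldots$ be the first positive zero of the Bessel function $J_{5/2}$.*

(i) $\Lambda(B_1)>k_*^2=33.217\ldots$

(ii) *If $K\subset\{|y_3|<d\}$, then* $\displaystyle\Lambda(K)\ge\frac{4+2\sqrt3}{3}\cdot\frac{\pi^2}{4d^2}$.

Since $\Lambda(B_{\sqrt a})=\Lambda(B_1)/a$, we obtain the following.

**Corollary 3.** *There is an absolute constant $a_*>4k_*^2=132.869\ldots$ with the following property. If $0<a<a_*\nu$ and $3\le s\le\infty$, then condition (1.2) outside the paraboloid $|x-x_0|^2=a(t_0-t)$ implies that $(x_0,t_0)$ is regular.*

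| Exponent | Previous range of $a/\nu$ | New range includes |
|---|---|---|
| $s=3$ | $<26.92\ldots$ [BFP] | $\le132.86$ |
| $3<s\le9$ | $<80.76\ldots$ [N2] | $\le132.86$ |
| $9<s\le\infty$ | not covered by [N2, BFP] | $\le132.86$ |

The gain is larger for flat cores. For a circular cylinder of height $2d$, $\lambda_S$ tends to $\pi^2/(4d^2)$ as the radius tends to infinity. (Test with $\cos(\pi y_3/2d)$ times a slowly varying horizontal solenoidal field.) For wide cylinders, part (ii) therefore improves Neustupa's constant by a factor greater than $2.48$.

The main estimate needs much less than (1.2). Fix $2\le q<\infty$ and $0\le\sigma<1$, and set
$$\ell=\max\Big\{2,\frac{2q}{2q-3}\Big\},\qquad m(t)=\theta^{1+\sigma-3/q}\,\big\|(\theta+|x-x_0|)^{-\sigma}v(t)\big\|_{L^q(X_t)} .$$

**Theorem 4.** *Suppose that a suitable weak solution satisfies*
$$\limsup_{\rho\to0}\int_{t_0-\rho^2}^{t_0-\rho^2/4}m(t)^\ell\,\frac{dt}{t_0-t}<\infty.\tag{1.4}$$

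(a) *If $4\nu\Lambda(K)>1$, then the Type I bound holds:*
$$\limsup_{\rho\to0}\ \frac1\rho\Big(\operatorname*{ess\,sup}_{t_0-\rho^2<t<t_0}\int_{B_\rho(x_0)}|v|^2+\int_{t_0-\rho^2}^{t_0}\int_{B_\rho(x_0)}|\nabla v|^2\Big)<\infty .$$

(b) *For arbitrary $K$ and every $\zeta<\min\{\frac12,2\nu\Lambda(K)\}$, one has $\int_{K_t}|v|^2dx\le C(t_0-t)^\zeta$ for a.e. $t$ near $t_0$.*

For example, suppose that $\int_{X_t\cap B_\rho(x_0)}|v|^2\le C\rho$ for all $\rho$ and a.e. $t$. Summing over dyadic annuli gives (1.4) with $q=2$ and $\sigma=3/4$. This covers exterior $L^\infty_tL^{3,\infty}_x$ bounds. Axisymmetric suitable weak solutions with $p\in L^{3/2}$ are regular at points of the axis where the Type I bound holds [Sg, Theorem 2.1]. So the $L^{3,\infty}$ results of [BFP] also extend to $a<a_*\nu$.

The restriction on $a$ is relaxed but not removed. Indeed, $\Lambda(B_1)<\infty$, because the difference of two disjoint translates of Gavrilov's compactly supported steady Euler flow [G] satisfies (1.3).

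### Method

In similarity variables, the energy of the core tends to grow at rate $1/2$. Neustupa offsets this growth with the Stokes–Poincaré inequality. We show that the dynamics impose two further constraints on a core with large energy.

First, its angular momentum obeys an unstable linear equation forced only by the exterior flow. Integrating from the future shows that it is bounded. Second, its pressure multipoles are, up to small errors, time derivatives of exterior quantities. They can be absorbed by a cubic correction to the square of the energy.

The quadratic identities in (1.3) are known from the theory of instantaneous spreading [DS, B]. The idea of cutting off far from the core comes from [BFP], and energy estimates with Muckenhoupt weights appear in [FL]. The final rigidity argument follows [ESS].

## 2. Proof of Proposition 2

### The ball

Write $\varrho=|y|$, and let $j_l$ denote the spherical Bessel functions. The first positive zero of $j_l$ increases strictly with $l$, and that of $j_2$ is $k_*$.

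**Step 1: the angular momentum constraint.** Let $w$ minimize $\|\nabla w\|_2^2/\|w\|_2^2$ among nonzero fields in $\mathcal V(B_1)$ with $\int y\times w=0$. Let $k^2$ be the minimum. Then $w$ is smooth in $\overline{B_1}$, and
$$-\Delta w+\nabla\varpi=k^2w+c\times y$$
for some $c\in\mathbb R^3$ and some harmonic $\varpi$.

Put $f=y\cdot w$ and $g=y\cdot\operatorname{curl}w$. These two scalars determine a smooth solenoidal field in the ball. Indeed, if both vanish, the field is tangent to each sphere with zero surface divergence and curl, so it is zero.

Both $f$ and $g$ have zero spherical means, and
$$(\Delta+k^2)f=y\cdot\nabla\varpi,\qquad(\Delta+k^2)g=-2c\cdot y,\qquad f=\partial_\varrho f=g=0\ \text{ on }\partial B_1 .$$
Both right-hand sides are harmonic. Moreover, $\int y_ig=\int w\cdot(e_i\times y)=0$. Expand $f$ and $g$ in spherical harmonics of degree $l\ge1$.

* A radial coefficient of $f$ is a multiple of $j_l(k\varrho)-\varrho^lj_l(k)$. It can be nonzero only if $0=kj_l'(k)-lj_l(k)=-kj_{l+1}(k)$.
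* For $l\ge2$, a radial coefficient of $g$ is a multiple of $j_l(k\varrho)$. It can be nonzero only if $j_l(k)=0$.
* For $l=1$, a radial coefficient of $g$ is a multiple of $j_1(k\varrho)-\varrho j_1(k)$. It can be nonzero only if
$$0=\int_0^1\big(j_1(k\varrho)-\varrho j_1(k)\big)\varrho^3d\varrho=\frac{j_2(k)}k-\frac{j_1(k)}5=\frac{j_3(k)}5 .$$

Hence $k\ge k_*$. If $k=k_*$, then $f$ contains only degree $1$ and $g$ contains only degree $2$. In that case $w=T+P$ in $B_1$, where
$$T=G(\varrho)\,y\times Ay,\qquad P=\operatorname{curl}\big(F(\varrho)\,b\times y\big)=(2F+\varrho F')b-\frac{F'}\varrho(b\cdot y)y.\tag{2.1}$$
Here $A$ is a symmetric traceless matrix, $b\in\mathbb R^3$, and
$$G=j_2(k_*\varrho)/\varrho^2,\qquad F=j_1(k_*\varrho)/\varrho-j_1(k_*).$$
To verify (2.1), note that the two scalars of $T$ are $(0,-3G\,y\cdot Ay)$, and those of $P$ are $(2F\,b\cdot y,0)$.

**Step 2: the quadratic constraints.** Suppose that $\Lambda(B_1)\le k_*^2$. By Rellich's theorem the infimum is attained. By Step 1, a minimizer $w\ne0$ has the form (2.1).

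Let $\xi=y_1+iy_2$. Taking the real and imaginary parts of $H=\xi^4$ and $H=\xi^2$ in (1.3), we get in every rotated frame
$$\int\xi^2(w_1+iw_2)^2dy=0,\qquad\int(w_1+iw_2)^2dy=0.\tag{2.2}$$

If $A\neq0$, choose a frame in which $A=\operatorname{diag}(a_1,a_2,a_3)$ with $a_1\ne a_2$. Then
$$\xi(T_1+iT_2)=\tfrac i2Gy_3\big[(a_1-a_2)|\xi|^2+(a_1+a_2-2a_3)\xi^2\big].$$
As a function of $\arg\xi$, the term $\xi(P_1+iP_2)$ contains only the Fourier modes $1,2,3$. No negative modes occur, so only the zero mode contributes to the first integral in (2.2). That integral therefore equals
$$-\tfrac14(a_1-a_2)^2\int_{B_1}G^2y_3^2|\xi|^4dy\neq0 .$$
This contradiction shows that $A=0$.

Now choose a frame with $b=|b|e_1$. Then $P_1+iP_2$ has no negative modes. Its zero mode is the real function $|b|\big(2F+\varrho F'-F'|\xi|^2/(2\varrho)\big)$. Since $F(0)=k_*/3-j_1(k_*)>0$, the second identity in (2.2) forces $b=0$. Thus $w=0$, a contradiction. This proves (i).

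### The slab

Let $w\in\mathcal A(K)$ and $\lambda_0=\pi^2/(4d^2)$. The choice $H=2y_3^2-y_1^2-y_2^2$ gives $\|w_3\|_2^2=\frac13\|w\|_2^2$.

Take the Fourier transform in $(y_1,y_2)$, and fix a frequency $k\ne0$. Put $\varphi=\hat w_3$ and $\psi=(k_1\hat w_1+k_2\hat w_2)/|k|$. For a.e. $k$, all components of $\hat w$ lie in $H^1_0(-d,d)$, and $\varphi'=-i|k|\psi$. Hence $\psi$ has mean zero, and Wirtinger's inequality gives $\|\psi'\|^2\ge4\lambda_0\|\psi\|^2$. Also $|k|^2\|\psi\|^2=\|\varphi'\|^2\ge\lambda_0\|\varphi\|^2$. Applying Poincaré's inequality to the components other than $\psi$, we obtain
$$\begin{aligned}\|\hat w'\|^2+(|k|^2-\lambda_0)\|\hat w\|^2&\ge(3\lambda_0+|k|^2)\|\psi\|^2+|k|^2\|\varphi\|^2\\&\ge\Big(\frac{3\lambda_0^2}{|k|^2}+\lambda_0+|k|^2\Big)\|\varphi\|^2\ge(1+2\sqrt3)\lambda_0\|\varphi\|^2 .\end{aligned}$$
Integration in $k$ gives $\|\nabla w\|_2^2\ge\lambda_0\big(1+\frac{1+2\sqrt3}3\big)\|w\|_2^2$, which is (ii). ∎

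## 3. A weighted energy inequality

In Sections 3–5 we assume (1.4).

The substitution $v(x,t)=\nu\tilde v(x,\nu t)$ normalizes the viscosity. It replaces $K$ by $\nu^{-1/2}K$, and hence $\Lambda$ by $\nu\Lambda$. After translating, rescaling and restricting, we may therefore assume that $\nu=1$, that $(x_0,t_0)=(0,0)$, and that the solution is given on $B_3\times(-1,0)$. Fix $R\ge1$ with $K\subset B_R$, and put $B=B_{2R}$.

**Pressure.** Write $\pi[f]=\mathcal R_i\mathcal R_j(f_if_j)$, where the $\mathcal R_i$ are the Riesz transforms. Since $v\in L^{10/3}$, we have $\pi[1_{B_3}v]\in L^{5/3}$. The difference $p-\pi[1_{B_3}v]$ is harmonic in $B_3$, so it lies in $L^{5/4}_tL^\infty(B_2)$. In particular, $|p||v|$ is integrable on $B_2\times(-1,0)$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put $V=\eta v$ and $h=p-\pi[V]$. Then $h$ is harmonic in $B_1$, and $h\in L^{5/4}(-1,0;L^\infty(B_{1/2}))$.

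**Similarity variables.** Let
$$\tau=-\log(-t),\qquad u(y,\tau)=\theta V(\theta y,t),\qquad n=1+m^\ell,$$
where $m$ and $n$ are regarded as functions of $\tau$. By (1.4), there are $n_*$ and $\tau_0\ge0$ such that
$$\|(1+|y|)^{-\sigma}u\|_{L^q(\mathbb R^3\setminus K)}\le m,\qquad\int_\tau^{\tau+1}n\le n_*\quad(\tau\ge\tau_0).\tag{3.1}$$
We increase $\tau_0$ when necessary; this does not change $n_*$. Put $\alpha=3/(2q)$ and $\ell_0=1/(1-\alpha)\le\ell$. Each of $1$, $m$, $m^2$ and $m^{\ell_0}$ is at most $n$.

**The weight.** Put $\beta=3-\frac7{2q}$, so that
$$\max\{1,\,3-6/q\}<\beta<3-3/q.\tag{3.2}$$
Let $W_1$ be smooth, positive, radial and nonincreasing, with $W_1=1$ on $B_1$ and $W_1=|y|^{-\beta}$ for $|y|\ge2$. For $N\ge2R$, let $W(y)=W_1(y/N)$. Uniformly in $N$,
$$|\nabla W|\le C|y|^{-1}W1_{\{|y|>N\}},\qquad|\Delta W|\le CN^{-2}W .$$
For compactly supported $f\in H^1(\mathbb R^3)$, define
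$$\mathcal E(f)=\int W|f|^2,\qquad\mathcal D(f)=\int W|\nabla f|^2,\qquad\Phi(f)=\int\big(|f|^2+2|\pi[f]|\big)|f||\nabla W| .$$

**Lemma 5.** *Let $q'=q/(q-1)$. With $C$ independent of $N$,*
$$\big\|W\big(|f|^2+2|\pi[f]|\big)\big\|_{q'}\le C\mathcal E^{1-\alpha}(\mathcal E+\mathcal D)^\alpha,\tag{3.3}$$
$$\Phi(f)\le C\big\||y|^{-1}f\big\|_{L^q(|y|>N)}\,\mathcal E^{1-\alpha}(\mathcal E+\mathcal D)^\alpha.\tag{3.4}$$

*Proof.* Since $0<\beta q'<3$, the weight $W_1^{q'}$ belongs to the Muckenhoupt class $A_{q'}$. The $A_{q'}$ constant is invariant under dilations. The weighted Calderón–Zygmund theorem [St, Ch. V] therefore gives $\|W\pi[f]\|_{q'}\le C\|W^{1/2}f\|_{2q'}^2$, uniformly in $N$.

By interpolation and Sobolev's inequality,
$$\|W^{1/2}f\|_{2q'}^2\le\|W^{1/2}f\|_2^{2(1-\alpha)}\|W^{1/2}f\|_6^{2\alpha}\le C\mathcal E^{1-\alpha}(\mathcal E+\mathcal D)^\alpha.$$
This proves (3.3). Hölder's inequality then gives (3.4). ∎

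All differential inequalities below hold in the sense of distributions.

**Lemma 6.** *There is a nonnegative $g_0\in L^1(-1,0)$, depending on $N$ and on the solution, with the following property. Let $\rho\le1/(4N)$. On $(-\rho^2,0)$, let either $\vartheta(t)=\theta(t)$ or $\vartheta(t)\equiv\rho$. Then $f(y,t)=\vartheta V(\vartheta y,t)$ satisfies*
$$\frac d{dt}\mathcal E(f)+\frac2{\vartheta^2}\mathcal D(f)\le\frac1{\vartheta^2}\Big[\int\big(\Delta W-\vartheta\vartheta'(W+y\cdot\nabla W)\big)|f|^2+\Phi(f)\Big]+g_0\big(1+\mathcal E(f)\big).$$

*Proof.* Let $\Psi(x,t)=\vartheta^{-1}W(x/\vartheta)$. In (1.1), take $\phi$ to be $\eta^2\Psi$ times a nonnegative test function of $t$.

For $|x|\ge\frac12$ we have $\Psi=N^\beta\vartheta^{\beta-1}|x|^{-\beta}$. Since $\beta>1$, the function $\Psi$ and its first two spatial derivatives are bounded there by $C_N$. On $B_{1/2}$ we have $v=V$ and $p=\pi[V]+h$. Therefore
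$$\begin{aligned}\frac d{dt}\int\Psi|V|^2+2\int\Psi|\nabla V|^2\le{}&\int|V|^2(\partial_t\Psi+\Delta\Psi)+\int\big(|V|^2+2|\pi[V]|\big)|V||\nabla\Psi|\\&+2\|h\|_{L^\infty(B_{1/2})}\int|V||\nabla\Psi|\\&+C_N\int_{B_2}\big(|v|^2+|\nabla v|^2+|v|^3+|p||v|\big).\end{aligned}$$
The last term is integrable on $(-1,0)$. Also,
$$\int|V||\nabla\Psi|\,dx=\int|f||\nabla W|\,dy\le C_N\mathcal E(f)^{1/2},$$
because $|\nabla W|^2/W$ is integrable when $\beta>1$. Changing variables in the remaining terms proves the lemma. ∎

Set
$$E(\tau)=\mathcal E(u),\qquad D(\tau)=\mathcal D(u),\qquad E_K(\tau)=\int_K|u|^2,\qquad b=\frac{\beta-1}2>0.$$
Apply Lemma 6 with $\vartheta=\theta$, so that $-\vartheta\vartheta'=\frac12$ and $d\tau=dt/\theta^2$.

The function $\frac12(W+y\cdot\nabla W)$ equals $\frac12$ on $K$, is at most $\frac12W$ everywhere, and equals $-bW$ for $|y|\ge2N$. By (3.1), $\int_{B_{2N}\setminus K}|u|^2\le C_Nm^2$. By (3.1), (3.4) and Young's inequality,
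$$\Phi(u)\le CN^{\sigma-1}mE^{1-\alpha}(E+D)^\alpha\le CN^{\sigma-1}(D+nE).$$
Writing a prime for $d/d\tau$, we obtain
$$E'+2D\le\tfrac12E_K-b(E-E_K)+C_*N^{\sigma-1}(D+nE)+C_Nn+g(1+E).\tag{3.5}$$
Here $C_*$ is independent of $N$, and $g=\theta^2g_0$ is integrable on $(\tau_0,\infty)$ with respect to $d\tau$.

## 4. The two constraints

Let $\chi\in C_c^\infty(B)$ be radial, with $\chi=1$ on $B_R$. Let $H_1,H_2,\dots$ be real homogeneous harmonic polynomials, of degrees $k_j\ge2$, which together with the affine functions span all harmonic polynomials.

Since $\operatorname{curl}(y\times\nabla H_j)=-(k_j+1)\nabla H_j$, the field
$$\psi_j=-\frac1{k_j+1}\operatorname{curl}(\chi\,y\times\nabla H_j)\in C_c^\infty(B)$$
is solenoidal and equals $\nabla H_j$ on $B_R$. For a field $f$ on $B$, put
$$\mu(f)=\|f\|_{L^2(B\setminus K)},\qquad L(f)=\int\chi\,y\times f,\qquad\mathcal M_J(f)=\Big(\int f\otimes f:\nabla\psi_j\Big)_{j\le J}.$$

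Let $L^2_\sigma(B)$ be the $L^2$ closure of the solenoidal fields in $C_c^\infty(B)$. Choose an orthonormal basis of $L^2_\sigma(B)$ consisting of such fields. Let $\Pi_i$ be the orthogonal projection of $L^2(B)$ onto the span of the first $i$ basis fields. In this section, $\|\cdot\|$ denotes the norm of $L^2(B)$.

**Lemma 7.** (i) *If $0<\lambda<\Lambda(K)$, there are $J$ and $A$ such that every solenoidal $f\in H^1(B)$ satisfies*
$$\lambda\|f\|^2\le\|\nabla f\|^2+A\big(\mu(f)^2+|L(f)|^2+|\mathcal M_J(f)|\big).$$

(ii) *For each $\varepsilon>0$, there are $i$ and $C$ such that every solenoidal $f\in H^1(B)$ satisfies*
$$\|f-\Pi_if\|\le\varepsilon\|\nabla f\|+C\mu(f).$$

*Proof.* Suppose that one of the statements fails. For each $i$, choose a counterexample $f_i$ with $\|f_i\|=1$, taking $J=A=i$ in case (i) and $C=i$ in case (ii).

In both cases, $f_i$ is bounded in $H^1(B)$ and $\mu(f_i)\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $w$ with $\|w\|=1$ and $w=0$ on $B\setminus K$. Extended by zero, $w$ belongs to $\mathcal V(K)$.

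In case (i), $L(w)=0$ and $\mathcal M_J(w)=0$ for every $J$. Thus $w\in\mathcal A(K)$. But $\|\nabla w\|^2\le\lambda<\Lambda(K)$, a contradiction.

In case (ii), mollification shows that $w\in L^2_\sigma(B)$. Hence $\|f_i-\Pi_if_i\|\to0$, and so $\|\nabla f_i\|\to0$. Then $w$ is constant on $B$, and it vanishes on $B\setminus B_R$. This contradicts $\|w\|=1$. ∎

For large $\tau$, the field $u$ is solenoidal in $B$ and solves there
$$\partial_\tau u+\tfrac12u+\tfrac12y\cdot\nabla u-\Delta u+\operatorname{div}(u\otimes u)+\nabla\tilde p=0,$$
where $\tilde p$ is the rescaled pressure. Thus, for solenoidal $\psi\in C_c^\infty(B)$, the function $\int u\cdot\psi$ is locally Lipschitz in $\tau$, and
$$\frac d{d\tau}\int u\cdot\psi=\int u\cdot\mathcal L\psi+\int u\otimes u:\nabla\psi,\qquad\mathcal L\psi=\Delta\psi+\psi+\tfrac12y\cdot\nabla\psi.\tag{4.1}$$
Write $\mu=\mu(u(\tau))$. By (3.1), $\mu\le Cm$. Since $W=1$ on $B$, we also have $\mu^2\le\|u\|^2\le E$ and $\|\nabla u\|^2\le D$.

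**Lemma 8.** *The angular momentum $L=L(u(\tau))$ is bounded for $\tau\ge\tau_0$.*

*Proof.* Use (4.1) with the solenoidal fields $\psi=\chi\,e_i\times y$. On $B_R$ we have $\mathcal L\psi=\frac32\psi$, and $\nabla\psi$ is antisymmetric there. Hence
$$|L'-\tfrac32L|\le C(\mu+\mu^2)\le Cn.$$
Since $v\in L^\infty_tL^2_x$, we have $|L|\le C\|u\|\le Ce^{\tau/4}$. Thus $e^{-3\tau/2}L\to0$ as $\tau\to\infty$. Integrating from $\tau$ to $\infty$ gives
$$|L(\tau)|\le C\int_\tau^\infty e^{-3(\tau'-\tau)/2}n(\tau')\,d\tau'\le Cn_*.\qquad∎$$

**Lemma 9.** *Given $J$ and $\varepsilon>0$, there are a constant $C$ and a locally Lipschitz function $Z(\tau)$ such that*
$$|Z|\le CE^{3/2},\qquad|\mathcal M_J(u)|^2\le Z'+\varepsilon E^{3/2}D^{1/2}+Cn(1+E^{3/2}).$$

*Proof.* Write $\mathcal M=\mathcal M_J$, and let $S=(\int u\cdot\psi_j)_{j\le J}$. Since $u$ is solenoidal in $B$,
$$S_j=\int u\cdot\big(\psi_j-\nabla(\chi H_j)\big).$$
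The integrand vanishes on $B_R$, so $|S|\le C\mu$. On $B_R$ we have $\mathcal L\psi_j=\frac{k_j+1}2\psi_j$. It follows that $|\int u\cdot\mathcal L\psi_j|\le C\mu$, and (4.1) gives
$$|S'-\mathcal M(u)|\le C\mu.$$

Let $z=\Pi_iu$, with $i$ to be chosen, and define
$$Z=S\cdot\mathcal M(z).$$
The map $\mathcal M$ is a bounded quadratic map on $L^2(B)$, and $\|z\|\le E^{1/2}$. Hence $|Z|\le CE^{3/2}$.

Applying (4.1) to the first $i$ basis fields gives $\|z'\|\le C_i(E^{1/2}+E)$. Therefore $|\mathcal M(z)'|\le C_i(E+E^{3/2})$, and
$$\begin{aligned}Z'&\ge\mathcal M(u)\cdot\mathcal M(z)-C_i\,\mu(E+E^{3/2})\\&\ge|\mathcal M(u)|^2-C_0E^{3/2}\|u-z\|-C_i\,\mu(E+E^{3/2}).\end{aligned}$$
The constant $C_0$ depends only on $\mathcal M$, not on $i$. Now choose $i$ by Lemma 7(ii), with $\varepsilon/C_0$ in place of $\varepsilon$, and use $\mu\le Cn$. ∎

## 5. The main estimate and the proof of Theorem 4

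**Proposition 10.** *Let $\gamma\ge0$ and $\gamma>\frac12-2\Lambda(K)$. If $N$ is sufficiently large, then $E(\tau)\le Ce^{\gamma\tau}$ for a.e. large $\tau$.*

*Proof.* We choose the constants in the following order.

1. Choose $0<\lambda<\lambda_1<\Lambda(K)$ such that $\gamma_0:=\max\{\frac12-2\lambda,-b\}<\gamma$. Put $\kappa=1-\lambda/\lambda_1$.
2. Take $J$ and $A$ from Lemma 7(i), applied with $\lambda_1$. Write $\mathcal M=\mathcal M_J(u)$.
3. Choose $\delta>0$ with $2\gamma_0+5\delta n_*<2\gamma$.
4. Choose $N\ge 2R$ with $C_*N^{\sigma-1}\le\min\{\kappa,\delta\}$.

From now on, $C$ may depend on these choices and on the solution.

Lemmas 7(i) and 8 give
$$2\lambda E_K\le(2-2\kappa)D+2A|\mathcal M|+Cn.$$
Combining this with (3.5), we find
$$E'+\kappa D\le(\gamma_0+\delta n)E+2A|\mathcal M|+Cn+g(1+E).$$
The function $E$ is nonnegative and locally bounded, and every term other than $E'$ is locally integrable. By mollifying in $\tau$, we may therefore multiply the inequality by $2E$:
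$$(E^2)'+2\kappa ED\le(2\gamma_0+2\delta n)E^2+4A|\mathcal M|E+CnE+2g(E+E^2).$$

With $c=4A^2/\delta$, we have $4A|\mathcal M|E\le\delta E^2+c|\mathcal M|^2$. Apply Lemma 9 with $\varepsilon$ so small that
$$c\varepsilon E^{3/2}D^{1/2}\le2\kappa ED+\delta E^2.$$
Since $n\ge1$, we obtain
$$(E^2-cZ)'\le(2\gamma_0+4\delta n)E^2+Cn(1+E^{3/2})+2g(E+E^2).\tag{5.1}$$

Because $|Z|\le CE^{3/2}$, there is a constant $C_1$ such that $F=E^2-cZ+C_1$ satisfies
$$F\ge\tfrac12(1+E^2),\qquad|F-E^2|\le C(1+E^{3/2}).$$
Replace $E^2$ by $F$ in the first term on the right of (5.1). The resulting error is at most $Cn(1+E^{3/2})$. Next use $C(1+E^{3/2})\le\delta F+C'$ and $2(E+E^2)\le6F$. This gives
$$F'\le(2\gamma_0+5\delta n+6g)F+Cn.$$

Put $\gamma_1=2\gamma_0+5\delta n_*<2\gamma$. By (3.1) and $g\in L^1$, the integral of the coefficient of $F$ over $(\tau',\tau)$ is at most $\gamma_1(\tau-\tau')+C$. Gronwall's lemma, started at a Lebesgue point $\tau_1>\tau_0$ of $F$, yields
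$$F(\tau)\le Ce^{\gamma_1(\tau-\tau_1)}+C\int_{\tau_1}^\tau e^{\gamma_1(\tau-\tau')}n(\tau')\,d\tau'\le Ce^{2\gamma\tau}.$$
In the last step we used (3.1) and the bound $e^{\gamma_1(\tau-\tau')}\le e^{2\gamma\tau}e^{-(2\gamma-\gamma_1)(\tau-\tau')}$, which holds because $\gamma\ge0$. Since $E^2\le2F$, the proof is complete. ∎

We now pass from the shrinking core to full cylinders. Put
$$v_\rho(x,t)=\rho V(\rho x,\rho^2t),\qquad\tau_\rho=-2\log\rho,\qquad I=(-\tfrac14,0).$$

**Lemma 11.** *Fix any $N\ge2R$. There is $C$ such that, for all small $\rho$,*
$$\operatorname*{ess\,sup}_{t\in I}\mathcal E(v_\rho(t))+\int_I\mathcal D(v_\rho(t))\,dt\le C\Big(1+\int_{\tau_\rho}^{\tau_\rho+1}E\,d\tau\Big).$$

*Proof.* Let $m_\rho(t)=\||x|^{-1}v_\rho(t)\|_{L^q(|x|>N)}$. Lemma 6 with $\vartheta\equiv\rho$, together with (3.4) and Young's inequality, gives on $(-1,0)$
$$\frac d{dt}\mathcal E(v_\rho)+\mathcal D(v_\rho)\le C\big(1+m_\rho^{\ell_0}+\rho^2g_0(\rho^2t)\big)\big(1+\mathcal E(v_\rho)\big).\tag{5.2}$$

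With $\theta=\sqrt{-t}$ and $\tau=-\log(-t)$, we have $v_\rho(x,t)=\theta^{-1}u(x/\theta,\tau_\rho+\tau)$. Since $|x|^{-1}\le|x|^{-\sigma}$ for $|x|>N$, (3.1) gives
$$m_\rho(t)\le C\theta^{3/q-1-\sigma}m(\tau_\rho+\tau).$$
Now $dt=\theta^2d\tau$ and $\ell_0(3/q-1-\sigma)+2=\ell_0(1-\sigma)>0$. Hence
$$\int_{-1}^0m_\rho^{\ell_0}dt\le C\int_0^\infty e^{-\ell_0(1-\sigma)\tau/2}\,n(\tau_\rho+\tau)\,d\tau\le Cn_*.$$
So the coefficient in (5.2) is bounded in $L^1(-1,0)$, uniformly in $\rho$.

For $-1<t<-1/e$ we have $\mathcal E(v_\rho(t))\le CE(\tau_\rho+\tau)$. Apply Gronwall's lemma starting from such a time $t$, and average over $t$. ∎

*Proof of Theorem 4.* If $4\Lambda(K)>1$, Proposition 10 applies with $\gamma=0$, so $E$ is bounded. Lemma 11 then gives (a).

For (b), take $\gamma=\frac12-\zeta$ in Proposition 10, and use $\int_{K_t}|v|^2=\theta E_K\le\theta E$. ∎

## 6. Proof of Theorem 1

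Write $Q_\delta=B_\delta\times(-\delta^2,0)$. We use four standard results. The first three concern suitable weak solutions.

**(R1)** [CKN, Proposition 1 and Corollary 1]. There is $\varepsilon_1>0$ such that $v$ is bounded in $Q_{\delta/2}$ whenever
$$\delta^{-2}\iint_{Q_\delta}\big(|v|^3+|v||p|\big)+\delta^{-13/4}\int_{-\delta^2}^0\Big(\int_{B_\delta}|p|\Big)^{5/4}dt<\varepsilon_1.\tag{6.1}$$

**(R2)** [CKN, Theorem B], [Se]. The interior singular set is relatively closed and has one-dimensional Hausdorff measure zero. On its complement, all spatial derivatives of $v$ are locally bounded.

**(R3)** [ESS, Lemma 2.2]. If $\iint_{Q_{1/2}}(|v|^3+|p|^{3/2})$ is smaller than an absolute constant, then each $\nabla^jv$, $j\ge0$, is continuous on $\overline{Q_{1/4}}$ and is bounded there by a constant depending only on $j$.

**(R4)** [ESS, Theorems 5.1 and 4.1]. Let $\omega,\nabla\omega,\nabla^2\omega,\partial_t\omega$ be square integrable on bounded subsets of $G\times(t_1,t_2)$, and suppose that $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$ there.

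* If $G$ is a half-space, $\omega$ is bounded and $\omega(\cdot,t_2)=0$, then $\omega\equiv0$.
* If $G$ is a ball with centre $x_*$ and $\omega$ vanishes near $(x_*,t_2)$, then $\omega(\cdot,t_2)=0$ in $G$.

**Step 1: bounded energy along a sequence of scales.** If $s<\infty$, take $q=s$ and $\sigma=0$. If $s=\infty$, take $q=6$ and $\sigma=3/4$. In both cases $\ell=2\le r$, and
$$m\le C\theta^{1-3/s}\|v(t)\|_{L^s(X_t)}.$$
By (1.2), $m\in L^r(d\tau)$. Hence (1.4) holds.

We claim that, for a suitable $N$, there are $\rho_k\to0$ with
$$\sup_k\int_{\tau_{\rho_k}}^{\tau_{\rho_k}+1}E\,d\tau<\infty.\tag{6.2}$$
In case (a), this follows from Proposition 10 with $\gamma=0$.

In case (b), take $N=2R$. By (3.2), $W\in L^{q/(q-2)}$. Since $\sigma=0$, Hölder's inequality gives $E\le E_K+Cm^2$. Moreover,
$$\int_{\tau_\rho}^{\tau_\rho+1}E_K\,d\tau\le C\rho^{-3}\int_{-\rho^2}^0\int_{K_t}|v|^2 .$$
So (6.2) holds in this case too.

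**Step 2: compactness.** Let $v_k=v_{\rho_k}$, and let $p_k(x,t)=\rho_k^2p(\rho_kx,\rho_k^2t)$. On any fixed ball and for large $k$, the pair $(v_k,p_k)$ is a suitable weak solution. By Lemma 11, $\mathcal E(v_k)$ is bounded in $L^\infty(I)$, and $\mathcal D(v_k)$ is bounded in $L^1(I)$.

Fix $Y\ge1$. We have $p_k=\pi[v_k]+h_k$, where $h_k$ is the rescaling of $h$ and
$$\|h_k\|_{L^{5/4}(I;L^\infty(B_{2Y}))}\le C\rho_k^{2/5}.\tag{6.3}$$
By (3.3) and (6.3), $p_k$ is bounded in $L^{5/4}(I;L^1(B_{2Y}))$. Now write
$$p_k=\pi[1_{B_{2Y}}v_k]+\tilde h_k.\tag{6.4}$$
The first term is bounded in $L^{5/3}(\mathbb R^3\times I)$. The second is harmonic in $B_{2Y}$, and so it is bounded in $L^{5/4}(I;L^\infty(B_Y))$. Thus $p_k$ is bounded in $L^{5/4}(I;L^{5/3}(B_Y))$, and $\partial_tv_k$ is bounded in $L^{5/4}(I;H^{-2}(B_Y))$.

The energy bounds also control $v_k$ locally in $L^{10/3}_{t,x}$ and in $L^{20/3}_tL^{5/2}_x$. By the Aubin–Lions–Simon lemma, interpolation and a diagonal argument, a subsequence satisfies, for every $Y$,
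$$v_k\to U\quad\text{in }C(\bar I;H^{-1}(B_Y))\cap L^3(B_Y\times I)\cap L^5(I;L^{5/2}(B_Y)),$$
$$p_k\rightharpoonup P\quad\text{in }L^{5/4}(I;L^{5/3}(B_Y)).$$
These convergences allow passage to the limit in the equations and in (1.1). Hence $(U,P)$ is a suitable weak solution in each $B_Y\times I$, and
$$\int W|U(t)|^2\le C\quad\text{for a.e. }t\in I.\tag{6.5}$$
Put $\omega=\operatorname{curl}U$ and $I'=(-\frac1{16},0)$.

**Step 3: $\omega=0$ in $\{x_3>R_1\}\times I'$ for some $R_1$.** Suppose first that $s>3$, so that $r<\infty$. By scale invariance, the norm of $v_k$ in $L^r(I;L^s(|x|>R))$ is at most the norm in (1.2) taken over $(-\rho_k^2,0)$. This tends to zero. Thus $U=0$ for $|x|>R$.

Now let $s=3$. Then $v_k$ and $U$ are bounded in $L^\infty(I;L^3(|x|>R))$. Decompose
$$\pi[v_k]=\pi[1_{B_R}v_k]+\pi[1_{\mathbb R^3\setminus B_R}v_k].$$
The first term is bounded by $C|x|^{-3}$ for $|x|>2R$. The second is bounded in $L^\infty(I;L^{3/2}(\mathbb R^3))$. Together with (6.3), this gives $P\in L^\infty(I;L^{3/2}(|x|>2R))$. Consequently,
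$$\iint_{B_{1/2}(x)\times I}\big(|U|^3+|P|^{3/2}\big)\to0\qquad\text{as }|x|\to\infty .$$
By (R3), there is $R_1$ such that $U$ and its spatial derivatives are bounded and continuous on $\{|x|\ge R_1\}\times\overline{I'}$.

Take the representative of $v$ that is weakly continuous in $L^2(B_2)$ up to $t=0$. The cores $K_t$ shrink to the origin. So (1.2) and weak lower semicontinuity give $v(0)\in L^3(B_1)$. Hence
$$\|v_k(0)\|_{L^3(B_Y)}=\|v(0)\|_{L^3(B_{Y\rho_k})}\to0,$$
and therefore $U(0)=0$. The vorticity equation and the first part of (R4) now give $\omega=0$ in $\{x_3>R_1\}\times I'$.

**Step 4: $U=0$ on $\mathbb R^3\times I'$.** By (R2), for a.e. $t\in I'$ the slice $\mathbb R^3\times\{t\}$ contains no singular point of $U$. Fix such a $t$ for which (6.5) also holds. Fix a point $x_*\in\{x_3>R_1\}$.

For every $Y$, the spatial derivatives of $U$ are bounded on $B_Y(x_*)\times(t-\delta,t+\delta)$ for some $\delta>0$. The second part of (R4) gives $\omega(\cdot,t)=0$ in $B_Y(x_*)$. Since $Y$ is arbitrary, $U(\cdot,t)$ is harmonic in $\mathbb R^3$.

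By the mean value inequality and (6.5), for each $x$ and all large $Y$,
$$|U(x,t)|^2\le CY^{-3}\int_{B_Y(x)}|U(t)|^2\le CY^{\beta-3}.$$
Since $\beta<3$, it follows that $U(\cdot,t)=0$.

**Step 5: regularity.** Fix $\delta<\frac14$, and evaluate the left side of (6.1) for $(v_k,p_k)$. By Steps 2 and 4, the first term tends to zero as $k\to\infty$.

For the second term, use (6.4) with $Y=1$. We have $\pi[1_{B_2}v_k]\to0$ in $L^{3/2}(\mathbb R^3\times I')$. The contribution of $\tilde h_k$ is at most
$$C\delta^{-13/4}\delta^{15/4}=C\delta^{1/2},$$
with $C$ independent of $k$ and $\delta$. Choose $\delta$ small and then $k$ large. Then (6.1) holds for $(v_k,p_k)$. By (R1), $v$ is bounded in a backward cylinder at the origin.

Finally, suppose that the solution is suitable in a full neighbourhood of the origin. The strict inequality (6.1) persists when the cylinder is shifted slightly forward in time. So (R1) gives boundedness in a full neighbourhood. ∎
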